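\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M^n_{\rm sym}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Scattering in dynamic perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of an unbounded elastic--perfectly plastic body for all initial data of finite energy. Consider the exterior of a Lipschitz obstacle, or a locally perturbed half-space, with mixed Dirichlet, Neumann and dissipative boundary conditions. For a class of elasticity sets containing those of Von Mises and Tresca, every solution splits asymptotically, in the energy norm, into a trapped elastic motion and a free elastic wave. In a homogeneous isotropic exterior body the trapped part is a static residual stress, and the scattering operator is a globally defined contraction. Solutions are also asymptotically elastic in every uniformly smooth traction-free body. In stratified media this holds for every closed convex elasticity set containing the origin in its interior. For compactly supported $H^1$ data in a homogeneous isotropic space we obtain an algebraic rate and, if the yield criterion is isotropic too, we show that only a finite volume of material ever yields.
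\end{abstract}
\maketitle

\section{Introduction}

When a metal or a soil is struck, part of the energy is spent on permanent deformation and part of it leaves as elastic waves. What stays behind is a field of residual stress. This picture is routinely used in impact mechanics and in seismology. The purpose of this paper is to prove it, for data of arbitrary size, in the standard small strain model of perfect plasticity.

The unknowns are the {\it velocity} $v=\dot u$, the {\it Cauchy stress} $\sigma$ and the {\it plastic strain} $p$ of a body $\Om\subset\R^n$, $n\ge2$. In the absence of loads they satisfy
\begin{equation}\label{eq:model}
\dot v=\Div\sigma,\qquad Ev=\A^{-1}\dot\sigma+\dot p,\qquad \sigma\in\K,\qquad \dot p\in N_\K(\sigma).
\end{equation}
Here $Ev$ is the symmetric gradient, $\A$ is {\it Hooke's tensor}, $\K$ is the closed and convex {\it elasticity set}, and $N_\K$ is its normal cone. The boundary is divided into three parts, on which one prescribes
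\begin{equation}\label{eq:bc}
v=0\ \text{ on }\Gamma_D,\qquad \sigma\nu=0\ \text{ on }\Gamma_N,\qquad Sv+\sigma\nu=0\ \text{ on }\Gamma_S,
\end{equation}
with $S$ positive definite. The first and third conditions have to be relaxed to allow for plastic slip.

Much is known on finite time intervals. Existence and uniqueness of the velocity and the stress go back to Duvaut and Lions \cite{DL}. Solutions with a measure-valued plastic strain were constructed in \cite{AL} and, for general $\K$, in \cite{BMo}. The hyperbolic structure of \eqref{eq:model} was brought out in \cite{DLS}. It led to the dissipative boundary conditions of \cite{BM,BC}, from which Babadjian and Llerena \cite{BL} derived the mixed Dirichlet--Neumann problem. Interior $H^1$ regularity is studied in \cite{BGM}.

Less is known as $t\to\infty$. Shakedown theory \cite{Ko,Ce} bounds the total plastic work in a bounded body. Krej\v c\'i \cite{Kr} obtained decay results for one-dimensional waves with hysteresis. In unbounded domains, scattering holds for small smooth nonlinear elastic waves under the null condition \cite{Zh}, and the decay or non-decay of energy has been studied for waves with a nonlinear damping term \cite{MM}. We know of no scattering result for \eqref{eq:model}. This is the question we address: {\it is every elasto-plastic motion asymptotic to an elastic one?}

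Write $U=(v,\sigma)$, and let $e^{tL}$ be the group of linear elastodynamics in a reference medium. Our main result, Theorem \ref{thm:P}, concerns a body which differs from a homogeneous space or half-space in a bounded region. In that region the boundary is only Lipschitz, $\A$ is only measurable, and no regularity is required of the interfaces between $\Gamma_D$, $\Gamma_N$ and $\Gamma_S$. If $\K$ is bounded, or is a cylinder around the hydrostatic axis with bounded section, then every finite-energy solution satisfies
$$U(t)=B(t)+e^{tL}W_++o(1)\quad\text{in }L^2\text{ as }t\to\infty,$$
where $B$ is an almost periodic motion without plastic flow and $e^{tL}W_+$ is radiation. In a homogeneous isotropic exterior body, $B=(0,\sigma_\infty)$ is a residual stress. In that case every incoming wave $W_-$ generates exactly one solution, and $W_-\mapsto(\sigma_\infty,W_+)$ is a contraction.

Theorem \ref{thm:U} shows that $e^{-tL}U(t)$ converges in every uniformly smooth traction-free body. This includes plates, rods and periodic or disordered media, since no spectral or dispersive information is needed. In stratified bodies it holds for every $\K$ containing $0$ in its interior, which covers a Drucker--Prager or Mohr--Coulomb half-space with cohesion. Theorem \ref{thm:rate} gives a rate in the whole space and bounds the plastic zone.

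The problem is not perturbative. The nonlinearity acts on the principal part, the residual stress may lie on the yield surface, and plastic flow need not stop (Remark \ref{rem:stop}). The energy balance only shows that $\dot p$ is integrable in time as a measure, which is too rough a source term for the energy space. Moreover, elastic stresses are typically unbounded at a Dirichlet--Neumann interface, so that even small elastic waves violate the constraint.

The proof has three steps. We first show that $\langle U(t),U(t+h)\rangle$ converges uniformly in $h$. This idea comes from the ergodic theory of odd and almost odd contractions, due to Baillon \cite{Ba} and Brezis and Browder \cite{BB}. It attaches a spectral measure to the nonlinear solution, whose atoms produce $B$. The central step converts localization in time frequency into localization in the spectrum of $L$. It rests on the higher integrability of the stress, which allows a plastic strain of small mass to be removed from the kinematic relation at a small cost in energy. Finally, a spectrally localized elastic wave has bounded stress, so it can be paired with $\dot p$. Near an obstacle we combine this with an argument in the spirit of Enss \cite{En}.

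Two questions are left open. We do not treat general unbounded sets $\K$ outside stratified media, and we do not know the optimal exponents in Theorem \ref{thm:rate}.

Section 2 contains the notation and the linear estimates. Section 3 deals with stresses of bounded deviator and with small plastic strains. In Section 4 we formulate the dynamic problem, then state and prove the main results.

\section{Notation and preliminaries}

\subsection{Linear algebra and functional spaces}

We denote by $\M$ the space of symmetric matrices, by $\tau_D$ the deviatoric part of $\tau$, and by $a\odot b$ the symmetric tensor product. The total variation of a measure $q$ is $|q|$. The space $H(\Div,\Om)$ consists of all $\tau\in L^2(\Om;\M)$ with $\Div\tau\in L^2$. We use Korn's inequality, the trace theorem in $BD$ and the compact embedding $BD_{\rm loc}\subset L^1_{\rm loc}$ (see \cite{Te}). Throughout, $m:=2+2/n$, so that $H^1\subset L^m$.

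A {\it Hooke tensor} on $\Om$ is a bounded, measurable and uniformly positive definite field $\A$ of symmetric linear maps of $\M$. It is {\it homogeneous and isotropic} if $\A\xi=\lambda(\tr\xi){\rm Id}+2\mu\xi$ with constants $\mu>0$ and $n\lambda+2\mu>0$. The {\it energy space} $\E=L^2(\Om;\R^n)\times L^2(\Om;\M)$ has the scalar product
$$\langle(v,\sigma),(w,\tau)\rangle=\int_\Om(v\cdot w+\A^{-1}\sigma:\tau)\,dx$$
and the norm $\|\cdot\|$. Fields defined on different domains are compared after extension by zero.

\subsection{Linear elastic waves}

A {\it smooth medium} is a pair $(\Om_0,\A_0)$ with the following properties. The set $\Om_0$ is open, connected and unbounded. Unless $\Om_0=\R^n$, the signed distance $\mathsf s$ to $\partial\Om_0$, positive outside $\Om_0$, is smooth with bounded derivatives of all orders in $\{|\mathsf s|<3\delta_0\}$ for some $\delta_0>0$. The Hooke tensor $\A_0$ is smooth with bounded derivatives of all orders.

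Let $\E_0$ be the corresponding energy space, and let $\mathcal S_0\subset H(\Div,\Om_0)$ be the space of stresses with zero normal trace. By Korn's inequality,
$$L(w,\tau):=(\Div\tau,\A_0Ew),\qquad \dom L:=H^1(\Om_0;\R^n)\times\mathcal S_0,$$
is skew-adjoint. No nonzero rigid motion belongs to $L^2(\Om_0)$, so $\ker L$ consists of the pairs $(0,\tau)$ with $\tau\in\mathcal S_0$ and $\Div\tau=0$. Put $\Lambda=-iL$. We denote by $\Pi_0$ the projection onto $\ker L$, and by $\Pi_N$, $N\ge1$, the spectral projection of $\Lambda$ on $\{0<|\omega|\le N\}$. Real even functions of $\Lambda$ preserve real fields.

\begin{lemma}\label{lem:reg}
If $W\in\dom L^j\cap(\ker L)^\perp$, then $\|W\|_{H^j}\le C_j\sum_{i\le j}\|L^iW\|$. In particular, $\Pi_N$ maps $\E_0$ boundedly into $C^j_b(\overline\Om_0)$ for every $j$.
\end{lemma}

\begin{proof}
By approximation, we may assume that the spectral support of $W=(w,\tau)$ is a compact subset of $\R\setminus\{0\}$. Then $\tau=\A_0Ew'$ for some $w'\in H^1$. Cover $\Om_0$ by uniformly regular patches with bounded overlap. On each of them, subtract a rigid motion from $w'$, and apply Korn's inequality and the local elliptic estimate for the traction problem. Summation gives $\|\tau\|_{H^{j+1}}\le C_j(\|\Div\tau\|_{H^j}+\|\tau\|_{L^2})$. Korn's inequality also gives $\|w\|_{H^{j+1}}\le C_j(\|Ew\|_{H^j}+\|w\|_{L^2})$. Hence $\|W\|_{H^{j+1}}\le C_j(\|LW\|_{H^j}+\|W\|)$, and we iterate.
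\end{proof}

The next lemma is a simple instance of the dilation method (compare \cite{JMP}).

\begin{lemma}\label{lem:decay}
Let $\Om_0$ be $\R^n$ or $\{x_n>0\}$, and let $\A_0$ be constant. For $\psi\in C_c^\infty(\R\setminus\{0\})$ and every bounded measurable set $O$,
$$\|\mathbf 1_Oe^{tL}\psi(\Lambda)\mathbf 1_O\|\le C(1+|t|)^{-3}.$$
Consequently $e^{tL}W\to0$ in $L^2(O)$ as $|t|\to\infty$ for all $W\in(\ker L)^\perp$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and supported in $\{0<|\omega|\le N\}$. Since $f(\Lambda)=\Pi_Nf(\Lambda)\Pi_N$, Lemma \ref{lem:reg} shows that $f(\Lambda)$ has a smooth kernel $G[f]$, with $\|G[f]\|_{C^j}\le C_{j,N}\sup|f|$. By scaling, $G[f(s\,\cdot)](x,y)=s^{-n}G[f](x/s,y/s)$. Differentiating at $s=1$ gives $G[\omega f']=-XG[f]$, where $X=n+x\cdot\nabla_x+y\cdot\nabla_y$. For $f=e^{it\omega}\psi/\omega$ this reads
$$it\,G[e^{it\omega}\psi]=-XG[e^{it\omega}\psi/\omega]-G[e^{it\omega}\omega(\psi/\omega)'].$$
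By induction on $l$, all derivatives of $G[e^{it\omega}\psi]$ are $O(|t|^{-l})$ on bounded sets, for every $\psi$. The last assertion follows by density.
\end{proof}

If $\Om_0=\R^n$ and $\A_0$ is homogeneous and isotropic, the nonzero eigenvalues of the symbol of $\Lambda$ are $\pm\sqrt\mu|\xi|$ and $\pm\sqrt{\lambda+2\mu}|\xi|$. The eigenprojections are smooth and $0$-homogeneous. For a Schwartz function $\phi$, put $\phi_N=N^n\phi(N\cdot)$. Then, for every bounded measure $q$,
\begin{equation}\label{eq:disp}
\|e^{tL}(1-\Pi_0)\phi_N*q\|_{L^\infty}\le C_\phi\,k_N(t)\,|q|(\R^n),\qquad k_N(t):=N^n(1+N|t|)^{-\frac{n-1}2}.
\end{equation}
Indeed, by stationary phase \cite[Chapter VIII]{St}, the shell $|\xi|\sim2^j$ contributes at most $Ck_{2^j}(t)(1+2^j/N)^{-2n}$ to the kernel, and these bounds sum to $Ck_N(t)$.

\section{Higher integrability and small plastic strains}

The first lemma is known for bounded domains; see \cite[Proposition 6.1]{FG} and the proof of \cite[Proposition 3.4]{BL}.

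\begin{lemma}\label{lem:necas}
If $\Om$ is uniformly Lipschitz, then $\|\tau\|_{L^m}\le C(\|\tau\|_{H(\Div,\Om)}+\|\tau_D\|_{L^\infty})$.
\end{lemma}

\begin{proof}
Cover $\Om$ by uniformly Lipschitz bounded patches $O_j\subset\Om$ with bounded overlap. We have $\frac1n\nabla\tr\tau=\Div\tau-\Div\tau_D$ and $L^2(O_j)\subset W^{-1,m}(O_j)$. Ne\v cas' lemma \cite{Ne} therefore gives
$$\|\tau\|_{L^m(O_j)}\le C\big(\|\tau_D\|_{L^m(O_j)}+\|\tau\|_{H(\Div,O_j)}\big).$$
Sum the $m$-th powers, using $\ell^2\subset\ell^m$ and $L^2\cap L^\infty\subset L^m$.
\end{proof}

The second lemma removes a plastic strain of small mass. It is a Calder\'on--Zygmund argument of the kind used in \cite{Bo}, combined with a reflection modeled on \cite{Ni}.

\begin{lemma}\label{lem:remove}
Let $\Om_0$ be the domain of a smooth medium. Assume that $Ew_k=g_k+q_k$ in $\Om_0$, where $w_k$ is bounded in $L^2$, $g_k$ is bounded in $L^2\cap L^m$, and $|q_k|(\Om_0)\to0$. Then there is a bounded sequence $w_k^*$ in $H^1(\Om_0;\R^n)$ such that
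$$w_k-w_k^*\to0\ \text{ in }L^1,\qquad Ew_k^*-g_k\to0\ \text{ in }L^2.$$
\end{lemma}

\begin{proof}
Suppose first that $\Om_0=\R^n$. Let $J=(1-\Div E)^{-1}$, a Fourier multiplier of order $-2$, and set
$$w_k^*:=J(w_k-\Div g_k)=w_k+J\Div q_k.$$
The first expression is bounded in $H^1$. The operator $J\Div$ has an integrable kernel, so $w_k-w_k^*\to0$ in $L^1$. So far we have only used that $g_k$ is bounded in $L^2$. Next,
$$h_k:=Ew_k^*-g_k=EJw_k-EJ\Div g_k-g_k=q_k+EJ\Div q_k .$$
By Mikhlin's theorem, the first expression is bounded in $L^m$. The weak $(1,1)$ estimate, applied to mollifications of the second, gives $|\{|h_k|>s\}|\le C|q_k|(\R^n)/s$. Thus, for all $M>0$,
$$\|h_k\|_{L^2}^2\le CM|q_k|(\R^n)+CM^{2-m},$$
and $h_k\to0$ in $L^2$.

In general, the maps $\Phi_j(x)=x-(1+j)\mathsf s(x)\nabla\mathsf s(x)$, $j=1,2$, are diffeomorphisms of $\{0<\mathsf s<\delta_0\}$ onto $\{-j\delta_0<\mathsf s<0\}$, with uniform bounds. Put $\Phi^*w=(D\Phi)^T(w\circ\Phi)$, so that
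$$E(\Phi^*w)=(D\Phi)^T(Ew\circ\Phi)D\Phi+\sum_l(w_l\circ\Phi)D^2\Phi_{(l)},$$
where $\Phi_{(l)}$ are the components of $\Phi$. Extend $w$ outside $\Om_0$ by $\tilde w=\zeta(\mathsf s)(3\Phi_1^*w-2\Phi_2^*w)$, where $\zeta$ is a cut-off equal to $1$ near $0$. On $\partial\Om_0$ we have $3D\Phi_1-2D\Phi_2={\rm Id}$, so the traces match. Hence
$$E\tilde w=T_1Ew+T_0w\quad\text{in }\R^n,$$
where $T_0$ and $T_1$ are bounded on all Lebesgue spaces and on measures, and $T_1g=g$, $T_0w=0$ in $\Om_0$.

The first part of the argument in $\R^n$ gives $\tilde w_k=a_k+c_k$, with $a_k$ bounded in $H^1$ and $c_k\to0$ in $L^1$. The decomposition
$$E\tilde w_k=(T_1g_k+T_0a_k)+(T_1q_k+T_0c_k)$$
then satisfies all the hypotheses in $\R^n$. We apply the result there and restrict to $\Om_0$.
\end{proof}

\section{Dynamic elasto-plasticity}

\subsection{The model}

We work under the following assumptions.

\smallskip
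\noindent$(H_1)$ {\bf The reference configuration.} The set $\Om$ is open and connected with Lipschitz boundary, and $\A$ is a Hooke tensor on $\Om$. The boundary is the disjoint union of a closed set $\Gamma_D$ and two Borel sets $\Gamma_N$, $\Gamma_S$. The matrix $S\in L^\infty(\Gamma_S;\M)$ is uniformly positive definite. There is a smooth medium $(\Om_0,\A_0)$ for which one of the following holds.
\begin{itemize}
\item[(U)] {\it Unperturbed case:} $(\Om,\A)=(\Om_0,\A_0)$ and $\Gamma_N=\partial\Om$.
\item[(P)] {\it Perturbed case:} $\Om_0$ is $\R^n$ or $\{x_n>0\}$, and $\A_0$ is constant. Outside some ball, $(\Om,\A)$ coincides with $(\Om_0,\A_0)$ and $\partial\Om$ coincides with $\Gamma_N$.
\end{itemize}
In case (U) we set $\eta\equiv1$. In case (P) we fix $\eta\in C^\infty(\R^n;[0,1])$ vanishing near the closure of that ball and equal to $1$ outside a larger one.

\smallskip
\noindent$(H_2)$ {\bf The elasticity set.} The set $\K\subset\M$ is closed and convex, and contains $\{|\tau|\le r\}$ for some $r>0$.

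\smallskip
\noindent$(H_2')$ {\bf Bounded or cylindrical elasticity set.} In addition to $(H_2)$, either $\K$ is bounded, or $\K=K_D\oplus\R\,{\rm Id}$ for a compact set $K_D$ of deviatoric matrices.

\smallskip
Let $\mathcal S$ be the space of all $\tau\in H(\Div,\Om)$ whose normal trace on the relatively open set $\partial\Om\setminus\Gamma_D$ is an $L^2$ function vanishing a.e.\ on $\Gamma_N$. Set
$$b(\sigma,\tau):=\int_{\Gamma_S}S^{-1}\sigma\nu\cdot\tau\nu\,d\mathcal H^{n-1},\qquad \mathcal K:=\{\tau\in\mathcal S:\ \tau\in\K\text{ a.e.}\}.$$
Then $\mathcal S$ is a Hilbert space for the squared norm $\|\tau\|^2_{H(\Div,\Om)}+b(\tau,\tau)$, and $\mathcal K$ is closed and convex. If $\varphi\in C^\infty(\R^n;[0,1])$ has bounded gradient, then $\varphi\mathcal K\subset\mathcal K$. Multiplication by $\eta$ maps $\mathcal S$ into $\mathcal S_0$ and $\mathcal S_0$ into $\mathcal S$.

\begin{definition}\label{def}
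A {\it strong solution} is a Lipschitz map $t\mapsto U(t)=(v(t),\sigma(t))\in\E$ such that, for a.e.\ $t$, one has $\sigma(t)\in\mathcal K$, $\dot v=\Div\sigma$ and
\begin{equation}\label{eq:VI}
P_t(\tau)\le P_t(\sigma(t))\quad\text{for all }\tau\in\mathcal K,
\end{equation}
where the {\it plastic power} of $\tau\in\mathcal S$ is
$$P_t(\tau):=-\int_\Om\big(\A^{-1}\dot\sigma(t):\tau+v(t)\cdot\Div\tau\big)\,dx-b(\sigma(t),\tau).$$
A {\it finite-energy solution} is a limit in $\E$, locally uniformly in time, of strong solutions.
\end{definition}

\begin{remark}
This is the formulation of \cite{DL}, with a boundary term added. For smooth fields,
$$P_t(\tau)=\int_\Om\tau:\dot p\,dx-\int_{\Gamma_D}v\cdot\tau\nu\,d\mathcal H^{n-1}-\int_{\Gamma_S}(v+S^{-1}\sigma\nu)\cdot\tau\nu\,d\mathcal H^{n-1}.$$
Thus \eqref{eq:VI} expresses the flow rule together with the relaxed forms of \eqref{eq:bc} found in \cite{BC,BL}. In the setting of \cite{BL}, $P_t(\tau)$ is the total mass of the duality pairing $[\tau:\dot p(t)]$. The flow rule and the convexity inequality proved there imply \eqref{eq:VI}.
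\end{remark}

The following facts are standard.

\begin{proposition}\label{prop:wp}
Assume $(H_1)$ and $(H_2)$. Every $U_0=(v_0,\sigma_0)\in\E$ with $\sigma_0\in\K$ a.e.\ is the initial value of a unique finite-energy solution on $[0,\infty)$. The distance between two solutions is nonincreasing. Strong solutions correspond to a dense set of data.
\end{proposition}

\begin{proof}
Define $(f,g)\in\mathcal N(v,\sigma)$ to mean that $\sigma\in\mathcal K$, $f=-\Div\sigma$ and
$$\int_\Om\A^{-1}g:(\tau-\sigma)\,dx\le\int_\Om v\cdot\Div(\tau-\sigma)\,dx+b(\sigma,\tau-\sigma)\quad\text{for all }\tau\in\mathcal K.$$
Adding two such inequalities shows that $\mathcal N$ is monotone in $\E$. To solve $U+\mathcal NU\ni(f,g)$, minimize $\|(f+\Div\sigma,\sigma-g)\|^2+b(\sigma,\sigma)$ over $\mathcal K$ and put $v=f+\Div\sigma$. Hence $\mathcal N$ is maximal monotone. Its domain contains all pairs $(v,\sigma)\in C_c^\infty(\Om)$ with $\sigma\in\K$, and these are dense among the admissible data by truncation and mollification. Strong solutions are the Lipschitz solutions of $\dot U+\mathcal NU\ni0$, so \cite[Theorem 3.1]{Br} applies.
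\end{proof}

By the same theorem, a strong solution satisfies Definition \ref{def} for every $t$ if right derivatives are used. Taking $\tau=0$ in \eqref{eq:VI} gives $P_t(\sigma(t))\ge0$. Hence the {\it dissipation rate}
$$D(t):=P_t(\sigma(t))+b(\sigma(t),\sigma(t))=-\langle\dot U(t),U(t)\rangle$$
is nonnegative, bounded and integrable. We put $d(t):=\int_t^\infty D$. It follows that $\sigma(t)$ is bounded in $\mathcal S$, and that
\begin{equation}\label{eq:P}
P_t(\tau)\le D(t)\quad(\tau\in\mathcal K),\qquad |P_t(\tau)|\le r^{-1}D(t)\|\tau\|_{L^\infty}\quad(\tau\in\mathcal S\cap L^\infty).
\end{equation}
In particular $\dot p:=Ev-\A^{-1}\dot\sigma$ is a measure, with $|\dot p(t)|(\Om)\le D(t)/r$. For $s\le t$, the increment $p(t)-p(s):=E\int_s^tv-\A^{-1}(\sigma(t)-\sigma(s))$ therefore satisfies
\begin{equation}\label{eq:p}
2r\,|p(t)-p(s)|(\Om)\le\|U(s)\|^2-\|U(t)\|^2 .
\end{equation}
This inequality extends to finite-energy solutions, so $p(t)-p(0)$ converges in total variation.

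For a strong solution, set $Z=\eta U\in\E_0$ and $F=-(\sigma\nabla\eta,\A(v\odot\nabla\eta))$. Since $\eta\sigma\in\mathcal S_0$, an integration by parts gives
\begin{equation}\label{eq:weak}
\langle\dot Z,W\rangle+\langle Z,LW\rangle=\langle F,W\rangle-P_t(\eta\tau)\quad\text{for all }W=(w,\tau)\in\dom L.
\end{equation}
By \eqref{eq:P} and Lemma \ref{lem:reg},
\begin{equation}\label{eq:duh}
\frac d{dt}\Pi_NZ=L\Pi_NZ+\Pi_NF+Q_N,\qquad\|Q_N(t)\|\le C_ND(t).
\end{equation}

\subsection{Main results}

A {\it trapped motion} is a finite-energy solution $B:\R\to\E$ which is almost periodic in the sense of Bohr. Its norm is monotone and almost periodic, hence constant. By \eqref{eq:p} it has no plastic flow, so it solves the equations of linear elastodynamics in $\Om$.

\begin{theorem}\label{thm:P}
Assume $(H_1)$ in case {\rm(P)}, and $(H_2')$. For every finite-energy solution $U$ there are a unique trapped motion $B$ and a unique $W_+\in(\ker L)^\perp$ such that
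\begin{equation}\label{eq:scat}
\lim_{t\to\infty}\|U(t)-B(t)-e^{tL}W_+\|_{L^2(\R^n)}=0.
\end{equation}
If moreover $\Om_0=\R^n$ and $\A$ is homogeneous and isotropic in all of $\Om$, then:
\begin{itemize}
\item[(i)] $B\equiv(0,\sigma_\infty)$, where $\sigma_\infty\in\mathcal K$, $\Div\sigma_\infty=0$ and $\sigma_\infty\nu=0$ on $\Gamma_N\cup\Gamma_S$;
\item[(ii)] for every $W_-\in(\ker L)^\perp$ there is a unique finite-energy solution on $\R$ such that $U(t)-e^{tL}W_-\to0$ in $L^2$ as $t\to-\infty$. The scattering operator $W_-\mapsto(\sigma_\infty,W_+)$ satisfies
$$\|(0,\sigma_\infty-\sigma'_\infty)\|^2+\|W_+-W_+'\|^2\le\|W_--W_-'\|^2 .$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:U}
Assume $(H_1)$ in case {\rm(U)}, and one of the following:
\begin{itemize}
\item[(a)] $(H_2')$ holds;
\item[(b)] $(H_2)$ holds, $\Om=\R^{n-1}\times I$ for an open interval $I\subset\R$, and $\A$ depends only on $x_n$.
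\end{itemize}
Then for every finite-energy solution $U$ there is $U_+\in\E$ such that $\|U(t)-e^{tL}U_+\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $\Om=\R^n$, let $\A$ be homogeneous and isotropic, and assume $(H_2)$. Let $U_0\in H^1$ have compact support, with $\sigma_0\in\K$ a.e. Put $\alpha=1/5$ if $n=2$, and fix $0<\alpha<1/n$ if $n\ge3$. Then
$$\|U(t)-e^{tL}U_+\|\le Ct^{-\alpha}\quad\text{for }t\ge1.$$
If moreover $Q^T\K Q=\K$ for all $Q\in SO(n)$, then the plastic zone
$$\mathcal P:=\{x:\ \sigma(t,x)\in\partial\K\text{ for some }t\ge0\}$$
has finite volume. More precisely, $|\mathcal P\cap\{|x|>\ell\}|\le C_\gamma\ell^{-\gamma}$ for $\ell\ge1$ and every $\gamma>0$ with $(n-2)\gamma<1$.
\end{theorem}

In the definition of $\mathcal P$ we use the representative of $\sigma$ which is locally absolutely continuous in $t$ for a.e.\ $x$.

We first reduce \eqref{eq:scat} and Theorem \ref{thm:U} to strong solutions. In case (P), let $B,B'$ be trapped motions and $W,W'\in(\ker L)^\perp$. The function $\|B(t)-B'(t)\|$ is monotone and almost periodic, hence constant, and $B-B'$ has precompact range. By Lemma \ref{lem:decay},
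\begin{equation}\label{eq:pyth}
\lim_{t\to\infty}\|B(t)-B'(t)+e^{tL}(W-W')\|^2=\|B(0)-B'(0)\|^2+\|W-W'\|^2 ,
\end{equation}
where on the left $\A$ is extended by $\A_0$ outside $\Om$. This proves uniqueness. It also shows that \eqref{eq:scat} holds as soon as, for each $\eps>0$, some pair $(B,W_+)$ makes the upper limit at most $\eps$: such pairs form a Cauchy family. In case (U) the same follows from the unitarity of $e^{tL}$. By Proposition \ref{prop:wp}, we may thus assume from now on that $U$ is a strong solution.

\subsection{Time correlations and the trapped motion}\label{sec:corr}

In this subsection and the next we assume $(H_1)$ and $(H_2')$. Then $-\K\subset\kappa\K$ for some $\kappa\ge1$, and \eqref{eq:P} improves to
\begin{equation}\label{eq:sym}
|P_t(\tau)|\le\kappa D(t)\quad\text{for all }\tau\in\mathcal K.
\end{equation}
For a measure $\mm$ on $\R$ we write $\widehat\mm(h)=\int e^{ih\omega}\,d\mm(\omega)$, and similarly for functions.

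\begin{proposition}\label{prop:corr}
There are a trapped motion $B=(v_B,\sigma_B)$ and a finite nonnegative measure $\mm_c$ without atoms such that $R:=U-B$ satisfies
\begin{equation}\label{eq:corr}
|\langle R(s),R(t)\rangle-\widehat\mm_c(s-t)|\le C\,d(\min\{s,t\})\quad\text{for }s,t\ge0.
\end{equation}
Moreover $B$ is a strong solution, $b(\sigma_B,\sigma_B)=0$, and the plastic power of $B$ vanishes on $\mathcal K$.
\end{proposition}

\begin{proof}
For $h\ge0$, the definition of $P_t$ gives
$$\frac d{dt}\langle U(t),U(t+h)\rangle=-P_t(\sigma(t+h))-P_{t+h}(\sigma(t))-2b(\sigma(t),\sigma(t+h)).$$
By \eqref{eq:sym}, this is at most $(\kappa+1)(D(t)+D(t+h))$ in absolute value. Hence $\langle U(t),U(t+h)\rangle$ converges as $t\to\infty$, uniformly in $h\ge0$. The even extension of the limit is continuous, and it is positive definite as a limit of Gram matrices. By Bochner's theorem there is a finite measure $\mm\ge0$ with
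\begin{equation}\label{eq:corrU}
|\langle U(s),U(t)\rangle-\widehat\mm(s-t)|\le C\,d(\min\{s,t\}).
\end{equation}
Let $\mathcal A$ be the set of atoms of $\mm$, and write $\mm=\mm_p+\mm_c$ with $\mm_p=\mathbf 1_{\mathcal A}\mm$.

The Bochner--Fej\'er kernels \cite[Chapter VI]{Ka} are nonnegative trigonometric polynomials $f_j(h)=\sum_\omega c_{j,\omega}e^{-i\omega h}$ with $c_{j,0}=1$, $0\le c_{j,\omega}\le1$, and $c_{j,\omega}\to1$ for each $\omega\in\mathcal A$. The Fourier transform of the probability density $f_j\mathbf 1_{[T,2T]}/\int_T^{2T}f_j$ tends pointwise to $c_{j,\omega}$ as $T\to\infty$. By dominated convergence and a diagonal choice, there are probability densities $a_k\le1$, supported in $[k,\infty)$, with $\widehat a_k\to\mathbf 1_{\mathcal A}$ in $L^2(\mm)$.

Put $B_k(t)=\int a_k(h)U(t+h)\,dh$ for $t\ge-k$. By \eqref{eq:corrU},
$$\|B_k(t)-B_l(t)\|^2\le\int|\widehat a_k-\widehat a_l|^2\,d\mm+C\,d(t+\min\{k,l\}).$$
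Thus $B_k\to B$ locally uniformly on $\R$. Averaging \eqref{eq:corrU} in one variable, and then in both, we get
$$|\langle U(s),B(t)\rangle-\widehat\mm_p(s-t)|\le C\,d(s),\qquad\langle B(s),B(t)\rangle=\widehat\mm_p(s-t).$$
This proves \eqref{eq:corr}. It also gives $\|B(t+h)-B(t)\|^2=2\widehat\mm_p(0)-2\widehat\mm_p(h)$, so $B$ is almost periodic.

The maps $B_k$ are equi-Lipschitz and satisfy the equation of motion, and their stresses lie in a fixed bounded subset of $\mathcal K$. Since $a_k\le1$, Jensen's inequality gives $b(\sigma_{B_k}(t),\sigma_{B_k}(t))\le d(t+k)$. By linearity and \eqref{eq:sym}, the plastic power of $B_k$ is bounded on $\mathcal K$ by $\kappa\,d(t+k)$. We integrate in time and let $k\to\infty$, using that $\mathcal K$ is weakly closed. This proves the remaining assertions.
\end{proof}

Write $R=(z,\rho)$. Then $R$ and $\dot R$ are bounded in $\E$, and $\rho$ is bounded in $\mathcal S\cap L^m$ by Lemma \ref{lem:necas}. Since $B$ does not dissipate,
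$$\dot z=\Div\rho,\qquad Ez=\A^{-1}\dot\rho+\dot p,$$
and \eqref{eq:duh} remains true when $Z$ and $F$ are computed from $R$ instead of $U$.

For $\chi\in C_c^\infty(\R)$ and large $t$, let $f_\chi(t):=\int\chi(h)f(t+h)\,dh$. By \eqref{eq:corr},
\begin{equation}\label{eq:filter}
\lim_{t\to\infty}\|R(t)-R_\chi(t)\|^2=\int|1-\widehat\chi|^2\,d\mm_c .
\end{equation}
Because $\mm_c(\{0\})=0$, the right-hand side can be made arbitrarily small with $\int\chi=0$: take the difference of a very narrow and a very wide mollifier. Such a $\chi$ equals $-\theta'$ for some $\theta\in C_c^\infty(\R)$, and then
\begin{equation}\label{eq:filtered}
z_\chi=\Div\rho_\theta,\qquad Ez_\theta=\A^{-1}\rho_\chi+\dot p_\theta,\qquad Ez_\chi=\A^{-1}\dot\rho_\chi+\dot p_\chi .
\end{equation}
Here $\rho_\theta$, $\rho_\chi$ and $\dot\rho_\chi=\rho_{-\chi'}$ are bounded in $\mathcal S\cap L^m$, while the masses of $\dot p_\theta(t)$ and $\dot p_\chi(t)$ tend to $0$.

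Finally, let $\varphi\in C^\infty(\R^n;[0,1])$ have bounded gradient. For each $s$, the stress $\tau=\varphi\rho(s)$ belongs to $\mathcal K-\mathcal K$, so that
$$\Big|\int_\Om\big(z(t)\cdot\Div\tau+\A^{-1}\dot\rho(t):\tau\big)\,dx\Big|=|P_t(\tau)+b(\sigma(t),\tau)|\le2\kappa D(t)+CD(t)^{1/2}.$$
Averaging in $s$ and in $t$ yields
\begin{equation}\label{eq:pair}
\int_\Om\big(z_\chi\cdot\Div(\varphi\rho_\theta)+\varphi\A^{-1}\dot\rho_\chi:\rho_\theta\big)(t)\,dx\to0\quad\text{as }t\to\infty.
\end{equation}

\subsection{Local decay and spectral localization}

\begin{lemma}\label{lem:local}
There is a sequence $t_k\to\infty$ such that $R(t_k+h)\to0$ in $L^2(\Om\cap O)$ for every $h\in\R$ and every bounded open set $O$.
\end{lemma}

\begin{proof}
{\it Step 1: weak convergence.} The norm of the operator $\frac1T\int_T^{2T}R\otimes R\,dt$ is at most its Hilbert--Schmidt norm. Thus, for a unit vector $\Phi\in\E$,
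$$\Big(\frac1T\int_T^{2T}\langle R(t),\Phi\rangle^2\,dt\Big)^2\le\frac1{T^2}\int_T^{2T}\!\!\int_T^{2T}\langle R(s),R(t)\rangle^2\,ds\,dt .$$
The right-hand side tends to $0$ by \eqref{eq:corr} and Wiener's lemma, since $\mm_c$ has no atoms. For an orthonormal basis $(\Phi_j)$, the Lipschitz function $\sum_j2^{-j}\langle R(t),\Phi_j\rangle^2$ therefore has averages tending to $0$. Choose $t_k\ge k$ such that its integral over $[t_k-k,t_k+k]$ is at most $1/k$. Then $R(t_k+h)\rightharpoonup0$ for every $h$. This property is invariant under shifts of $(t_k)$, so the conclusions of the next two steps, obtained at $t_k$, also hold at $t_k+h$.

{\it Step 2: the stress.} Let $\chi=-\theta'$, and evaluate all fields at $t_k$. By \eqref{eq:filtered}, $z_\theta$ is bounded in $BD_{\rm loc}(\Om)$. It tends weakly to $0$, hence strongly in $L^1_{\rm loc}(\Om)$. For $\varphi\in C_c^\infty(\Om)$, apply Lemma \ref{lem:remove} in $\R^n$ to
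$$w_k=\varphi z_\theta,\qquad g_k=\varphi\A^{-1}\rho_\chi,\qquad q_k=\varphi\dot p_\theta+z_\theta\odot\nabla\varphi .$$
The sequence $w_k^*$ tends to $0$ in $L^1$ and is bounded in $L^m$, so it tends to $0$ in $L^2$. Therefore
$$\int\varphi^2\A^{-1}\rho_\chi:\rho_\chi\,dx=\int\varphi\rho_\chi:Ew_k^*\,dx+o(1)=-\int\Div(\varphi\rho_\chi)\cdot w_k^*\,dx+o(1)\to0 .$$
The $L^m$ bound excludes concentration at the boundary, so $\rho_\chi\to0$ in $L^2(\Om\cap O)$. By \eqref{eq:filter}, the same holds for $\rho(t_k)$, and hence for $\rho(t_k+h)$.

{\it Step 3: the velocity.} By Step 2 and dominated convergence, $\rho_\theta(t_k)\to0$ in $L^2(\Om\cap O)$. For $\varphi\in C_c^\infty(\R^n;[0,1])$, \eqref{eq:filtered} and \eqref{eq:pair} give
$$\int_\Om\varphi|z_\chi|^2\,dx=-\int_\Om\varphi\A^{-1}\dot\rho_\chi:\rho_\theta\,dx-\int_\Om z_\chi\cdot\rho_\theta\nabla\varphi\,dx+o(1)\to0 .$$
We conclude by \eqref{eq:filter}.
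\end{proof}

\begin{lemma}\label{lem:spec}
Let $t_k$ be as in Lemma \ref{lem:local}, and let $Z=\eta R$. For every $\eps>0$ there is an even function $\psi\in C_c^\infty(\R\setminus\{0\};[0,1])$ such that
$$\limsup_{k\to\infty}\|(1-\psi(\Lambda))Z(t_k)\|\le\eps .$$
\end{lemma}

\begin{proof}
By \eqref{eq:filter}, it suffices to prove this for $Y_k=\eta R_\chi(t_k)$, with $\chi=-\theta'$ fixed. We evaluate all fields at $t_k$. By Lemma \ref{lem:local}, the terms containing $\nabla\eta$ tend to $0$ in $L^1\cap L^2$. Apply Lemma \ref{lem:remove} in $\Om_0$ to $w_k=\eta z_\theta$ and to $y_k=\eta z_\chi$. In view of \eqref{eq:filtered}, we obtain sequences $w_k^*$ and $y_k^*$, bounded in $H^1$, such that $y_k-y_k^*\to0$ in $L^1$ and, in $L^2$,
$$\A_0Ew_k^*=\eta\rho_\chi+o(1),\qquad Ey_k^*=\eta\A^{-1}\dot\rho_\chi+o(1),\qquad y_k=\Div(\eta\rho_\theta)+o(1).$$
The first and third relations say that
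\begin{equation}\label{eq:low}
Y_k=L(w_k^*,\eta\rho_\theta)+o(1).
\end{equation}

We claim that $y_k-y_k^*\to0$ in $L^2$. By \eqref{eq:pair} with $\varphi=\eta^2$, and since $\eta\rho_\theta\in\mathcal S_0$,
\begin{align*}
\int|y_k|^2\,dx&=\int z_\chi\cdot\Div(\eta^2\rho_\theta)\,dx+o(1)=-\int\eta^2\A^{-1}\dot\rho_\chi:\rho_\theta\,dx+o(1)\\
&=-\int\eta\rho_\theta:Ey_k^*\,dx+o(1)=\int y_k\cdot y_k^*\,dx+o(1).
\end{align*}
Moreover $\int y_k^*\cdot(y_k-y_k^*)\,dx\to0$. Indeed, $y_k^*$ is bounded in $L^m$, and $y_k-y_k^*\to0$ in $L^{m'}$ by interpolation between $L^1$ and $L^2$. The claim follows, and so
\begin{equation}\label{eq:high}
Y_k=(y_k^*,\eta\rho_\chi)+o(1),\qquad\text{with }(y_k^*,\eta\rho_\chi)\text{ bounded in }\dom L.
\end{equation}
By \eqref{eq:low} and \eqref{eq:high}, the spectral parts of $Y_k$ on $\{|\omega|<1/M\}$ and on $\{|\omega|>M\}$ have norm at most $C/M+o(1)$. Take $M$ large and $\psi=1$ on $\{1/M\le|\omega|\le M\}$.
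\end{proof}

\subsection{Scattering by an obstacle}

\begin{proof}[Proof of Theorem \ref{thm:P}]
{\it Step 1: a comparison wave.} Fix $\eps>0$. Take $t_k$, $Z$ and $\Psi=\psi(\Lambda)$ from Lemma \ref{lem:spec}, and choose $N$ with $\Psi=\Psi\Pi_N$. The term $F$, computed from $R$, is bounded in $\E_0$ and supported in a fixed bounded set $O$. By Lemma \ref{lem:local}, $F(t_k-h)\to0$ for every $h$. Duhamel's formula for \eqref{eq:duh} reads
$$\Psi Z(t)=\Psi\Big(e^{tL}V(t)+\int_0^te^{(t-s)L}F(s)\,ds\Big),\qquad V(t):=Z(0)+\int_0^te^{-sL}Q_N(s)\,ds .$$
Since $D$ is integrable, $V(t)$ converges. Choose $V_\eps\in\E_0$ with bounded support within distance $\eps$ of the limit, and define the free waves
$$W_k(t):=\Psi\Big(e^{tL}V_\eps+\int_0^{t_k}e^{(t-s)L}F(s)\,ds\Big).$$
They take values in the range of $\Pi_N$, and
\begin{equation}\label{eq:start}
\limsup_{k\to\infty}\|Z(t_k)-W_k(t_k)\|\le2\eps .
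\end{equation}
In particular they are uniformly bounded in $\E_0$. By Lemma \ref{lem:decay} and dominated convergence,
\begin{equation}\label{eq:out}
\int_{t_k}^\infty\|W_k(t)\|_{L^2(O)}\,dt\le\frac{C}{(1+t_k)^2}+C\int_0^{t_k}\frac{\|F(t_k-h)\|}{(1+h)^2}\,dh\to0 .
\end{equation}

{\it Step 2: the comparison persists.} Consider
$$X_k(t):=\|R(t)\|^2-2\langle Z(t),W_k(t)\rangle+\|W_k(t)\|^2=\big(\|R(t)\|^2-\|Z(t)\|^2\big)+\|Z(t)-W_k(t)\|^2 .$$
Since $1-\eta^2\ge(1-\eta)^2$, we have $\|R(t)-W_k(t)\|_{L^2(\R^n)}^2\le CX_k(t)$. By Lemma \ref{lem:local} and \eqref{eq:start}, $\limsup_kX_k(t_k)\le4\eps^2$.

Now $\|W_k(t)\|$ is constant in $t$, and $\|R(t)\|$ converges by \eqref{eq:corr}. By \eqref{eq:duh},
$$\frac d{dt}\langle Z,W_k\rangle=\langle F,W_k\rangle+\langle Q_N,W_k\rangle .$$
The norm of this function in $L^1(t_k,\infty)$ tends to $0$, by \eqref{eq:out} and because $d(t_k)\to0$. Hence $\sup_{t\ge t_k}|X_k(t)-X_k(t_k)|\to0$, and for $k$ large
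$$\sup_{t\ge t_k}\|U(t)-B(t)-e^{tL}W_k(0)\|_{L^2(\R^n)}\le C\eps ,$$
with $C$ independent of $\eps$. As observed after \eqref{eq:pyth}, this proves \eqref{eq:scat}.

{\it Step 3: proof of {\rm(i)}.} Let $(w,\tau)=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\omega t}B(t)\,dt$, with $\omega\ne0$. Then $i\omega w=\Div\tau$ and $i\omega\tau=\A Ew$ in $\Om$. Thus $\Div w\in L^2$ solves $((\lambda+2\mu)\Delta+\omega^2)\Div w=0$. By Rellich's theorem \cite{Re}, an $L^2$ solution of the Helmholtz equation outside a ball vanishes there. By analyticity, $\Div w=0$ in the connected set $\Om$. Then $(\mu\Delta+\omega^2)w=0$, and in the same way $w=0$ and $\tau=0$.

An almost periodic function is determined by these coefficients, so $B$ is constant. It follows that $\Div\sigma_B=0$ and $Ev_B=0$, whence $v_B=0$. Proposition \ref{prop:corr} gives $\sigma_B\in\mathcal K$ and $\sigma_B\nu=0$ on $\Gamma_N\cup\Gamma_S$. These properties are stable under $L^2$ limits, so they extend to finite-energy solutions.

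{\it Step 4: proof of {\rm(ii)}.} Let first $W_-=\psi(\Lambda)W'$, with $W'\in C_c^\infty$ and $\psi\in C_c^\infty(\R\setminus\{0\})$ real and even. Put $Y(t)=\eta e^{tL}W_-$. By \eqref{eq:disp}, the stress of $Y(t)$ lies in $\mathcal K$ for $t\le-T_0$. For these times $\dot Y+\mathcal NY\ni F_-$, where $F_-$ is the commutator with $\eta$. By Lemma \ref{lem:decay}, $\|F_-\|$ is integrable.

Let $U_s$ be the solution equal to $Y(s)$ at time $s$. By monotonicity, $\|U_s(t)-Y(t)\|\le\int_s^t\|F_-\|$ for $s\le t\le-T_0$. Hence $\|U_{s'}(t)-U_s(t)\|\le\int_{-\infty}^s\|F_-\|$ for $s'\le s\le-T_0$ and all $t\ge s$. As $s\to-\infty$, $U_s$ converges to a solution with the required behavior.

Any two solutions with incoming waves $W_-$ and $W_-'$ satisfy $\|U(t)-U'(t)\|\le\|W_--W_-'\|$ for all $t$, by contraction. This gives uniqueness and, by density, existence for every $W_-\in(\ker L)^\perp$. Letting $t\to\infty$ and using \eqref{eq:pyth} gives the inequality.
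\end{proof}

\subsection{Smooth unbounded bodies}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Here $\eta=1$ and $F=0$. By \eqref{eq:duh}, $e^{-tL}\Pi_NU(t)$ converges for every $N$.

{\it Case {\rm(a)}.} In the same way, $e^{-tL}\Pi_NR(t)$ converges. Since $\|R(t)\|$ converges, so does $\|(1-\Pi_N)R(t)\|$. By Lemma \ref{lem:spec}, its limit tends to $0$ as $N\to\infty$. Hence $e^{-tL}R(t)$ converges. Finally $Ev_B=\A^{-1}\dot\sigma_B\in L^2$, so $B(t)\in\dom L$ by Korn's inequality, and $B(t)=e^{tL}B(0)$.

{\it Case {\rm(b)}.} Let $M_\delta$ be convolution in $(x_1,\dots,x_{n-1})$ with an even nonnegative mollifier of radius $\delta$. It is a self-adjoint contraction which commutes with $L$ and preserves $\mathcal K$. Horizontal translates of $U$ are solutions. By contraction,
$$\eps_\delta:=\sup_{t\ge0}\|M_\delta U(t)-U(t)\|\to0\quad\text{as }\delta\to0 .$$
The trace inequality on horizontal planes gives
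\begin{equation}\label{eq:trace}
\|M_\delta\tau\|_{L^\infty}\le C_\delta\|\tau\|_{L^2}^{1/2}\|\tau\|_{H^1}^{1/2}.
\end{equation}

We first control high frequencies. Let $Y=(1-\Pi_0-\Pi_N)U(t)$, and let $W=(w,\tau)\in(\ker L)^\perp$ solve $LW=Y$. Then $\|W\|\le C/N$, and $\|W\|_{H^1}\le C$ by Lemma \ref{lem:reg}. Test \eqref{eq:weak} with $M_\delta W$. Using \eqref{eq:P}, \eqref{eq:trace} and the boundedness of $\dot U$ and $D$, we find
$$\|Y\|^2\le C\eps_\delta+\langle U,LM_\delta W\rangle=C\eps_\delta-\langle\dot U,M_\delta W\rangle-P_t(M_\delta\tau)\le C\eps_\delta+C_\delta N^{-1/2},$$
uniformly in $t$. Therefore $e^{-tL}(1-\Pi_0)U(t)$ converges.

It remains to treat $\Sigma(t):=\Pi_0U(t)=(0,\sigma^0(t))$. Its norm converges, because $\|U(t)\|$ and $\|(1-\Pi_0)U(t)\|$ do. The field $(0,\sigma(s)-\sigma^0(s))$ is orthogonal to $\ker L$ and bounded in $\dom L$. By Lemma \ref{lem:reg} and \eqref{eq:trace}, $\|M_\delta(\sigma(s)-\sigma^0(s))\|_{L^\infty}\le C_\delta$. Since $M_\delta\sigma(s)\in\mathcal K$, \eqref{eq:weak} and both parts of \eqref{eq:P} give
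$$\frac d{dt}\langle\Sigma(t),M_\delta\Sigma(s)\rangle=-P_t(M_\delta\sigma(s))+P_t\big(M_\delta(\sigma(s)-\sigma^0(s))\big)\ge-C_\delta D(t).$$
This one-sided bound requires no symmetry of $\K$, and it is enough. For $t\ge s$,
\begin{align*}
\|\Sigma(t)-\Sigma(s)\|^2&=\|\Sigma(t)\|^2-\|\Sigma(s)\|^2-2\langle\Sigma(t)-\Sigma(s),\Sigma(s)\rangle\\
&\le\|\Sigma(t)\|^2-\|\Sigma(s)\|^2+C\eps_\delta+C_\delta\,d(s).
\end{align*}
Letting $s\to\infty$ and then $\delta\to0$ shows that $\Sigma(t)$ converges.
\end{proof}

\subsection{Rate of convergence and size of the plastic zone}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Since $-LU_0\in\mathcal NU_0$, the solution is strong. By translation invariance and contraction, $\nabla U$ is bounded in $L^2$.

{\it Step 1: the rate.} Let $\phi\ge0$ be a standard mollifier. Fix $T\ge1$, and put $N=T^\alpha$ and $V(s)=(1-\Pi_0)\phi_N*U(s)$. We have $\dot U=LU-(0,\A\dot p)$, and $k_N$ is decreasing on $[0,\infty)$. By Duhamel's formula and \eqref{eq:disp},
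$$\sup_{t\ge s}\|e^{(t-s)L}V(s)\|_{L^\infty}\le\eps(s):=Ck_N(s)+C\int_0^sk_N(s-s')D(s')\,ds' .$$
The average of $\eps$ over $(0,T)$ is at most $CT^{-1}\int_0^Tk_N$. This is bounded by $CN^{3/2}T^{-1/2}$ if $n=2$, and by $CN^{n-1}T^{-1}\log(2+NT)$ if $n\ge3$. In both cases we can choose $s\in(0,T)$ with $\eps:=\eps(s)\le CT^{-\alpha}$.

Consider the free wave
$$W(t):=e^{(t-s)L}\phi_N*U(s)=\phi_N*U(s)-V(s)+e^{(t-s)L}V(s).$$
For $t\ge s$, its stress lies within $2\eps$ of $\K$, hence in $(1+2\eps/r)\K$. Thus $(1+2\eps/r)^{-1}W$ is an exact strong solution of the plasticity problem on $[s,\infty)$. By contraction,
$$\sup_{t\ge s}\|U(t)-W(t)\|\le C(N^{-1}+\eps)\le CT^{-\alpha}.$$
Letting $t\to\infty$ gives $\|U_+-W(0)\|\le CT^{-\alpha}$, and the rate follows.

Write $\Pi_0U_+=(0,\sigma_\infty)$. Since $W(T)-\Pi_0W(0)=e^{(T-s)L}V(s)$, the difference $\sigma(T)-\sigma_\infty$ is the sum of a term of size $CT^{-\alpha}$ in $L^2$ and a term of size $CT^{-\alpha}$ in $L^\infty$. Hence, for large $t$,
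\begin{equation}\label{eq:late}
|\{x:\ |\sigma(t,x)-\sigma_\infty(x)|>r/8\}|\le Ct^{-2\alpha}.
\end{equation}

{\it Step 2: weighted estimates.} We use the vector fields of \cite{KS}, but obtain the bounds from contraction instead of differentiating the equation. Since the model is rate independent, $U(at,ax)$ is a solution for each $a>0$. By isotropy, so is $(Q^Tv(t,Qx),Q^T\sigma(t,Qx)Q)$ for $Q\in SO(n)$. Compare these solutions with $U$, and let $a\to1$ and $Q\to{\rm Id}$. Since $U_0\in H^1$ has compact support, we get, for a.e.\ $t$,
$$\|t\dot U+x\cdot\nabla U\|_{L^2}\le C,\qquad\big\|(x_i\partial_j-x_j\partial_i)|\sigma|\big\|_{L^2}\le C.$$
Let $O_\ell=\{\ell<|x|<2\ell\}$, with $\ell\ge1$. The first estimate and the bounds on $\dot U$ and $\nabla U$ give
\begin{equation}\label{eq:dot}
\|\dot\sigma(t)\|_{L^2(O_\ell)}\le C\ell/(1+t).
\end{equation}
By the second, in polar coordinates, $|\sigma(t)|$ has norm at most $C\ell^{-(n-1)/2}$ in $H^1((\ell,2\ell)\times\mathbb S^{n-1})$ for the product metric. The Sobolev constants of these cylinders are uniformly bounded. Take the exponent $q=2n/(n-2)$, or any $q>2$ if $n=2$. Chebyshev's inequality yields
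\begin{equation}\label{eq:level}
|\{x\in O_\ell:\ |\sigma(t,x)|>r/4\}|\le C\ell^{-2\beta},\qquad\beta:=\tfrac14(n-1)(q-2).
\end{equation}
Thus $\beta=1+1/(n-2)$ if $n\ge3$, and $\beta$ is as large as we wish if $n=2$.

{\it Step 3: the plastic zone.} Let $\ell$ be so large that $U_0=0$ on $O_\ell$, and put $T=\ell^{\beta/\alpha}$. We claim that, for a.e.\ $x\in\mathcal P\cap O_\ell$,
$$\frac r4\le\int_0^T\mathbf 1_{\{|\sigma|>r/4\}}|\dot\sigma|(t,x)\,dt+\int_T^\infty\mathbf 1_{\{|\sigma-\sigma_\infty|>r/8\}}|\dot\sigma|(t,x)\,dt .$$
If $|\sigma(T,x)|\ge r/2$, the first integral is at least $r/4$; the same is true if $x$ yields before time $T$. Otherwise $|\sigma(\cdot,x)|$ crosses $[r/2,r]$ after time $T$. The values it takes while $|\sigma-\sigma_\infty|\le r/8$ lie in an interval of length $r/4$, so the second integral is at least $r/4$.

We integrate over $x$ and use the Cauchy--Schwarz inequality with \eqref{eq:late}--\eqref{eq:level}:
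$$|\mathcal P\cap O_\ell|\le C\ell^{1-\beta}\int_0^T\frac{dt}{1+t}+C\ell\int_T^\infty t^{-1-\alpha}\,dt\le C\ell^{1-\beta}\log(2+\ell).$$
Summing over dyadic values of $\ell$ completes the proof.
\end{proof}

\begin{remark}\label{rem:stop}
Plastic flow need not stop in finite time, even for data which are small in $H^1$. Let $n\ge3$, $\Om=\R^n$ and $\K\ne\M$, with $\A$ homogeneous and isotropic. Choose $w\in C_c^\infty$ with $\A Ew(0)\notin\K$, and put $W(t)=e^{tL}(0,\A Ew)$. By \eqref{eq:disp}, $|W|\le r$ for $t\le-T_0$. The free waves
$$W^k(t,x)=W\big((t-k)/\eps_k,(x-x_k)/\eps_k\big),\qquad k\ge1,$$
have compactly supported initial data, with $\|W^k(0)\|^2_{H^1}\le C\eps_k^{n-2}$. Take $U_0=\sum_kW^k(0)$, with $\eps_k<1/T_0$ decreasing rapidly and the points $x_k$ sufficiently far apart. By finite speed of propagation \cite{DLS}, $U(k-1)=W^k(k-1)$ on the domain of dependence of a neighborhood of $(k,x_k)$. If $p$ were constant on $[k-1,k]$, then $U(k)=W^k(k)$ near $x_k$, which violates the stress constraint. Hence plastic flow occurs in every interval $[k-1,k]$.
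\end{remark}

\end{document}
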